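\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\Dom}{\mathop\mathrm{Dom}\nolimits}
\newcommand{\Ran}{\mathop\mathrm{Ran}\nolimits}
\newcommand{\dist}{\mathop\mathrm{dist}\nolimits}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On the dynamical stability of periodically driven quantum
  systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
  Our aim is to give a short and self-contained proof of the stability
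  theorem of Duclos, Soccorsi, \v{S}\v{t}ov\'\i\v{c}ek and Vittot. It
  concerns Hamiltonians $H_0+V(\omega t)$ where $H_0$ has growing gaps
  and $V$ is small and periodic. For most frequencies $\omega$ it gives
  bounds, uniform in time, on the energy and on the transition
  probabilities. We first diagonalize the system at one fixed frequency
  by a linearly convergent iteration in polynomially weighted norms.
  Then we estimate the set of resonant frequencies from an identity of
  Hellmann--Feynman type, so that no regularity in $\omega$ has to be
  carried through the iteration. No KAM theorem is quoted, and the
  argument needs half a derivative less of $V$ than the original one.
\end{abstract}

\section{Introduction}

We consider a quantum system with the Hamiltonian
$H(t)=H_0+V(\omega t)$ and the propagator $U(t,s)$. The operator $H_0$
has a discrete spectrum, and $V$ is bounded and $2\pi$-periodic. The
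question is whether the driving can supply the system with an unlimited
amount of energy.

Bellissard \cite{bellissard} brought the KAM method into this subject
in order to prove that the quasi-energy spectrum is pure point.
Non-analytic perturbations were treated in \cite{combescure,ds}, and
unbounded multiplicities together with a low regularity in time in
\cite{dlsv}; see also the review \cite{dlsv2}. In \cite{dlsv} the gaps
of $H_0$ are measured by an exponent $\sigma$ and the regularity of $V$
by an exponent $r$, both recalled below, and the condition is
$r>\sigma+\frac12$. Asch, Duclos and Exner \cite{ade} observed that the
energy stays bounded if the transformation produced by the KAM method
is differentiable in time.

These lines meet in the main theorem of Duclos, Soccorsi,
\v{S}\v{t}ov\'\i\v{c}ek and Vittot, the last theorem in Section~7 of
\cite{dssv}. It says that if $r>\sigma+\frac32$ then
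$\|H(t)U(t,0)\psi\|$ is bounded in $t$ for every $\psi\in\Dom H_0$, and
the transition amplitudes decay at least as the inverse difference of
energies. The excluded frequencies have measure at most proportional to
the size of $V$. The hard part of the proof is imported from
\cite{dlsv}, whose argument has to be repeated with modified norms.
There the perturbation is fed piece by piece into a Newton iteration
which runs in a directed sequence of spaces of analytic functions, and
difference quotients in $\omega$ are estimated at every step. We are
not aware of a shorter proof in the literature.

In the present paper we prove the whole theorem from the beginning,
under the weaker condition $r>\sigma+1$. We still conjugate the
Hamiltonian repeatedly, but two observations remove most of the work.
The first is that analytic approximation and fast convergence are not
needed. We weight the Fourier modes by a function which is constant up
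to $|k|\sim2^j$ and grows as $|k|^r$ afterwards. Step $j$ removes the
modes with $|k|\leq2^j$. The others are left alone, since their weight
drops by the factor $2^{-r}$ when $j$ increases by one. Convergence
then reduces to a single inequality, (\ref{eq:contraction}) below. The
second observation is that the dependence on $\omega$ need not be
followed at all. The operator $H_0+V(\theta)$ does not contain
$\omega$, and its symmetry alone forces the approximate quasi-energies
at two frequencies to be close to each other (Lemma~\ref{lem:two}).
This is enough for the measure estimate.

Several ingredients are borrowed. The block matrix norms, the algebraic
form of the conjugation step and the use of Lemma~\ref{lem:sylvester}
for degenerate levels follow \cite{dlsv,dlsv2}. Linearly convergent KAM
schemes are due to R\"ussmann \cite{russmann} and P\"oschel
\cite{poschel1}. They were applied to cocycles in \cite{cm} and,
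combined with analytic smoothing, to finitely differentiable vector
fields in \cite{poschel2}. Lipschitz dependence on the frequency is
obtained a posteriori, by a different argument, for invariant tori in
\cite{fls}. The passage from an approximate intertwining relation to a
bound on eigenvalues is a variant of an inequality of Kahan
\cite{kahan}, see also \cite{bdk}. The concluding computation, from a
differentiable Floquet decomposition to the two bounds, is that of
\cite{ade,dssv}. All of this is proved below to the extent it is used.

\section{The Hamiltonian and a scale of norms}
\label{sec:setting}

We begin with the hypotheses, which are those of \cite{dssv} except for
the range of $r$. Let $H_0=\sum_{m\in\N}h_mQ_m$ be a self-adjoint
operator in a Hilbert space $\sH$, with distinct eigenvalues $h_m$ and
with eigenprojectors $Q_m$ of finite ranks $M_m$. Given $J>0$, put
$\Omega_0=[\frac89J,\frac98J]$. We assume that, for some $\sigma>0$,
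\begin{equation}
  \label{eq:gap}
  \Delta_0:=\inf_{m\neq n}|h_m-h_n|>0,\qquad
  \Gamma:=\sum_{h_m-h_n>J/2}\frac{M_mM_n}{(h_m-h_n)^\sigma}<\infty.
\end{equation}
The \emph{entries} of a $2\pi$-periodic function $X:\R\to\sB(\sH)$ are
the operators
\[
X_{knm}=\frac1{2\pi}\int_0^{2\pi}e^{-\ii k\theta}Q_nX(\theta)Q_m\,
\dd\theta,\qquad k\in\Z,\ n,m\in\N.
\]
We write $X'=\dd X/\dd\theta$ and
$\|X\|_\infty=\sup_\theta\|X(\theta)\|$. The perturbation $V$ is such a
function, bounded and with Hermitian values, and for some $r>\sigma$,
\begin{equation}
  \label{eq:epsV}
  \epsilon_V:=\sup_{n}\sum_{k,m}(1+|k|)^r\|V_{knm}\|<\infty.
\end{equation}

For $j=0,1,2,\ldots$ set $w_j(k)=\max\{2,2^{2-j}|k|\}^r$ and
\[
\|X\|_j=\max\Big\{\sup_n\sum_{k,m}w_j(k)\|X_{knm}\|,\
\sup_m\sum_{k,n}w_j(k)\|X_{knm}\|\Big\}.
\]
These norms are mutually equivalent. By the Schur test, an array of
entries with a finite norm sums to a function with
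$\|X\|_\infty\leq\|X\|_j$. The modes $|k|>N$ contribute $O(N^{-r})$,
and so this function is norm continuous. Let $\gX$ be the Banach space
of all such functions. Since $V$ is Hermitian its row and column sums
agree, whence $\|V\|_0\leq4^r\epsilon_V$. We identify $V$ with its
continuous representative.

The entries of a product are
$(XY)_{knm}=\sum_{l,n'}X_{lnn'}Y_{k-l,n',m}$. Since $x+y\leq xy$ for
$x,y\geq2$, we have $w_j(k+l)\leq w_j(k)w_j(l)$ and therefore
$\|XY\|_j\leq\|X\|_j\|Y\|_j$. Expanding in multiple commutators we get
\begin{equation}
  \label{eq:conj}
  \|e^{-A}Xe^{A}-X\|_j\leq\big(e^{2\|A\|_j}-1\big)\|X\|_j.
\end{equation}
The weights have been chosen so that $\|X\|_{j+1}\leq\|X\|_j$ for all
$X$, while
\begin{equation}
  \label{eq:tail}
  \|X\|_{j+1}=2^{-r}\|X\|_j\quad
  \textrm{if $X_{knm}=0$ whenever $|k|\leq2^j$}.
\end{equation}

Let us also settle the questions of domains. For $X,Y\in\sB(\sH)$ we
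write $[H_0,X]=Y$ if $(h_n-h_m)Q_nXQ_m=Q_nYQ_m$ for all $n,m$. In that
case $h_nQ_nX\psi=Q_n(XH_0+Y)\psi$ for $\psi\in\Dom H_0$. Hence the
relation means exactly that $X$ preserves $\Dom H_0$ and that
$H_0X-XH_0=Y$ on this domain. The first form shows that the relation
survives norm limits and implies $[H_0,X^\ast]=-Y^\ast$. The second
form gives the Leibniz rule.

We need one known inequality, which will be applied three times. It is
due to Bhatia, Davis and McIntosh \cite{bdm}. The best constant is
$\pi/2$, see \cite{br}, but the constant $2$ is quicker to obtain.

\begin{lem}
  \label{lem:sylvester}
  Let $S_1$ and $S_2$ be self-adjoint operators in Hilbert spaces
  $\sH_1$ and $\sH_2$, each with an orthonormal basis of eigenvectors.
  Suppose that their spectra are at a distance at least $\eta>0$. Then
  for every bounded $Y:\sH_2\to\sH_1$ the equation $S_1X-XS_2=Y$,
  understood in terms of matrix elements in these bases, has a unique
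  bounded solution, and $\|X\|\leq2\|Y\|/\eta$.
\end{lem}

\begin{proof}
  Uniqueness is clear. Let $g(x)=x$ for $|x|\leq1$ and $g(x)=1/x$
  otherwise. Then $\int g^2=\int(g')^2=8/3$. Writing
  $g(x)=\int f(\tau)e^{\ii\tau x}\,\dd\tau$ we have, by the Schwarz
  inequality and the Plancherel theorem,
  \[
  \Big(\int|f|\Big)^{2}\leq\pi\int(1+\tau^2)|f(\tau)|^2\,\dd\tau
  =\frac83<4.
  \]
  The strong integral
  $X=\eta^{-1}\int f(\tau)\,e^{\ii\tau S_1/\eta}\,Y
  e^{-\ii\tau S_2/\eta}\,\dd\tau$
  has the required matrix elements because $\eta^{-1}g(x/\eta)=1/x$
  for $|x|\geq\eta$.
\end{proof}

\section{The iteration at a fixed frequency}

Fix $\rho$ with $\sigma<\rho<r$, and then $a>0$ so small that
\begin{equation}
  \label{eq:a}
  2^{-r}+2(e^{2a}-1)\leq2^{-\rho},\qquad
  \frac{a}{1-2^{\sigma-\rho}}\leq\frac1{16}\,.
\end{equation}
The two constants of the theorem will be
\begin{equation}
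  \label{eq:stars}
  \epsilon_\star=4^{-r-2}\,a\min\{\Delta_0,J\},\qquad
  \delta_\star=72\cdot4^r(2J)^\sigma\,\Gamma/a.
\end{equation}
The case $V=0$ being trivial, we suppose from now on that
$0<\epsilon_V<\epsilon_\star$. Put
\[
\gamma=2\cdot4^r\epsilon_V/a,\qquad
\eta_j=\gamma\,2^{-j\sigma},\qquad
a_j=a\,2^{-j(\rho-\sigma)},\qquad
b_j=\tfrac12a_j\eta_j=4^r\epsilon_V\,2^{-j\rho}.
\]
At step $j$ the numbers $\eta_j$, $a_j$ and $b_j$ will bound the
divisors, the transformation and the remainder, respectively. They obey
\begin{equation}
  \label{eq:sums}
  \gamma\leq\frac18\min\{\Delta_0,J\},\qquad
  \sum_{i\geq0}a_i\leq\frac1{16}\,,\qquad
  \sum_{i\geq j}b_i\leq\frac{\eta_j}{32}\,.
\end{equation}

We shall construct sets $\Omega_0\supset\Omega_1\supset\ldots$ and, for
each $\omega\in\Omega_j$ separately, a triple $(W_j,G_j,R_j)$. Here
$W_j$ is a $2\pi$-periodic unitary-valued function of class $C^1$ in
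the operator norm, with $[H_0,W_j(\theta)]$ bounded, $G_j$ is a bounded
Hermitian operator commuting with all $Q_n$, and $R_j\in\gX$ is
Hermitian. The triple has to satisfy
\begin{equation}
  \label{eq:main}
  -\ii\omega W_j'+(H_0+V)W_j=W_j(H_0+G_j+R_j)\textrm{~~on~}\Dom H_0,
  \qquad\|R_j\|_j\leq b_j.
\end{equation}
For $j=0$ we take $(\I,0,V)$.

Let $E^j_{n1}\leq\ldots\leq E^j_{nM_n}$ be the eigenvalues of $H_0+G_j$
in $\Ran Q_n$; they depend on $\omega$. We define $\Omega_{j+1}$ as the
set of those $\omega\in\Omega_j$ for which
\begin{equation}
  \label{eq:test}
  |k\omega+E^j_{np}-E^j_{mq}|\geq2\eta_j\quad
  \textrm{for $2^{j-1}<k\leq2^j$ and all $n,m,p,q$}.
\end{equation}
Thus every integer $k\geq1$ is examined at exactly one step.

\begin{prop}
  \label{prop:step}
  For every $j\geq0$ and $\omega\in\Omega_{j+1}$ there is a triple
  satisfying (\ref{eq:main}) with the index $j+1$. Moreover,
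  $W_{j+1}=W_je^{A_j}$ with $A_j$ skew-Hermitian, and
  \begin{equation}
    \label{eq:step}
    \|A_j\|_\infty\leq a_j,\qquad\|A_j'\|_\infty\leq2^ja_j,\qquad
    \|G_{j+1}-G_j\|\leq b_j.
  \end{equation}
\end{prop}

\begin{proof}
  We argue by induction on $j$ and write $W,G,R$ for $W_j,G_j,R_j$.
  First we check that
  \begin{equation}
    \label{eq:divisors}
    |k\omega+E^j_{np}-E^j_{mq}|\geq\eta_j\quad
    \textrm{for $|k|\leq2^j$, unless $k=0$ and $n=m$}.
  \end{equation}
  The min-max principle and (\ref{eq:sums}) give
  $|E^j_{np}-E^i_{np}|\leq\|G_j-G_i\|\leq\eta_i/32$ for $i\leq j$. In
  particular,
  \begin{equation}
    \label{eq:shift}
    |E^j_{np}-h_n|\leq\gamma/32.
  \end{equation}
  So for $k=0$ and $n\neq m$ the LHS of (\ref{eq:divisors}) is at least
  $\Delta_0-\gamma/16\geq\eta_j$. If $k>0$ then $k$ was examined at
  some step $i\leq j$, and the LHS is at least
  $2\eta_i-\eta_i/16\geq\eta_j$. For $k<0$ interchange $(n,p)$ and
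  $(m,q)$.

  Split $R=D+B+C$, where $D$ consists of the entries with $k=0$ and
  $n=m$, $B$ of the other entries with $|k|\leq2^j$, and $C$ of the
  entries with $|k|>2^j$. Each part is Hermitian and has
  $\|\cdot\|_j$-norm at most $b_j$. For the indices occurring in $B$
  define $A_{knm}:\Ran Q_m\to\Ran Q_n$ by
  \begin{equation}
    \label{eq:homological}
    (k\omega+h_n+G)A_{knm}-A_{knm}(h_m+G)=-B_{knm},
  \end{equation}
  and let the other entries of $A=A_j$ vanish. By
  Lemma~\ref{lem:sylvester} and (\ref{eq:divisors}),
  $\|A\|_j\leq2b_j/\eta_j=a_j$. Since $A$ is a trigonometric polynomial
  of degree at most $2^j$, also $\|A'\|_j\leq2^ja_j$. The operator
  $-(A_{-k,m,n})^\ast$ solves (\ref{eq:homological}) as well, and hence
  $A^\ast=-A$.

  Set $LX=-\ii\omega X'+[H_0+G,X]$. Then (\ref{eq:homological}) says
  that $[H_0,A(\theta)]$ is bounded and $LA=-B$. The Leibniz rule,
  applied term by term to the exponential series, shows that
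  $[H_0,e^{A(\theta)}]$ is bounded and
  $L(e^A)=-\int_0^1e^{(1-\tau)A}Be^{\tau A}\,\dd\tau$. By
  (\ref{eq:main}),
  \[
  -\ii\omega(We^A)'+(H_0+V)We^A
  =We^A\big(H_0+G+e^{-A}L(e^A)+e^{-A}Re^A\big).
  \]
  This is the equality in (\ref{eq:main}) for $W_{j+1}=We^A$,
  $G_{j+1}=G+D$ and the Hermitian function
  \[
  R_{j+1}=C+\big(e^{-A}Re^A-R\big)
  -\int_0^1\big(e^{-\tau A}Be^{\tau A}-B\big)\,\dd\tau.
  \]
  Finally, (\ref{eq:tail}), (\ref{eq:conj}) and (\ref{eq:a}) yield
  \begin{equation}
    \label{eq:contraction}
    \|R_{j+1}\|_{j+1}\leq\big(2^{-r}+2(e^{2a}-1)\big)\,b_j
    \leq b_{j+1},
  \end{equation}
  which completes the induction step.
\end{proof}

For a skew-Hermitian $A$ one has $\|e^A-\I\|\leq\|A\|$ and
$\|(e^A)'\|\leq\|A'\|$. Consequently, for $\omega\in\Omega_j$,
\begin{equation}
  \label{eq:W}
  \|W_j-\I\|_\infty\leq\frac1{16}\,,\qquad
  \|W_j'\|_\infty\leq\sum_{i<j}2^ia_i\leq2^{j-5}.
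\end{equation}

\section{Comparison of two frequencies}

So far nothing is known about the way the triples depend on $\omega$.
What we need can be read off from (\ref{eq:main}) and (\ref{eq:W}),
without returning to the construction.

\begin{lem}
  \label{lem:two}
  For $\omega,\wt\omega\in\Omega_j$ and all $n,p$,
  \[
  |E^j_{np}(\omega)-E^j_{np}(\wt\omega)|
  \leq2^{j-3}|\omega-\wt\omega|+\eta_j/4.
  \]
\end{lem}

\begin{proof}
  Let $(W,G,R)$ and $(\wt W,\wt G,\wt R)$ be the triples with index $j$
  at $\omega$ and $\wt\omega$, and put $F=W^\ast\wt W$. For
  $u,v\in\Ran Q_n$ we have
  \[
  \langle(H_0+V)Wu,\wt Wv\rangle=\langle Wu,(H_0+V)\wt Wv\rangle.
  \]
  Insert (\ref{eq:main}) on both sides. The terms containing $h_n$
  cancel and there remains
  \[
  Q_n(GF-F\wt G)Q_n=Q_n\big(\ii\omega F'
  +\ii(\wt\omega-\omega)W^\ast\wt W'+F\wt R-RF\big)Q_n.
  \]
  The term with $F'$ vanishes on averaging over $\theta$. Hence, by
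  (\ref{eq:W}), the operator $Z=F_{0nn}$ in $\Ran Q_n$ satisfies
  \begin{equation}
    \label{eq:intertwine}
    \|GZ-Z\wt G\|\leq2^{j-5}|\omega-\wt\omega|+2b_j,\qquad
    \|Z-\I\|\leq\frac18\,.
  \end{equation}

  By symmetry we may suppose that
  $d:=E^j_{np}(\omega)-E^j_{np}(\wt\omega)>0$. In $\Ran Q_n$, let $P$
  project onto the eigenvectors of $G$ numbered $p,\ldots,M_n$, and
  $\wt P$ onto the eigenvectors of $\wt G$ numbered $1,\ldots,p$. Since
  $\Ran\wt P$ has dimension $p$ and $\Ran P$ has codimension $p-1$,
  there is a unit vector $x\in\Ran\wt P$ with $Zx\in\Ran P$. The
  spectra of $G$ in $\Ran P$ and of $\wt G$ in $\Ran\wt P$ are at the
  distance $d$. Lemma~\ref{lem:sylvester}, applied to $X=PZ\wt P$,
  gives
  \[
  \frac12\leq\|Zx\|\leq\|PZ\wt P\|\leq\frac2d\,\|GZ-Z\wt G\|.
  \]
  It remains to use (\ref{eq:intertwine}) and $b_j\leq\eta_j/32$.
\end{proof}

\begin{prop}
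  \label{prop:measure}
  The intersection $\bigcap_j\Omega_j$ contains a Borel set
  $\Omega_\infty$ of Lebesgue measure
  $|\Omega_\infty|\geq|\Omega_0|-\delta_\star\epsilon_V$.
\end{prop}

\begin{proof}
  Fix $k\geq1$ and $n,m,p,q$, and let $j$ be determined by
  $2^{j-1}<k\leq2^j$. Consider the set of those $\omega\in\Omega_j$
  which violate (\ref{eq:test}) for these indices. If $\omega$ and
  $\wt\omega$ both lie in it then, by Lemma~\ref{lem:two},
  \[
  k|\omega-\wt\omega|\leq4\eta_j+2^{j-2}|\omega-\wt\omega|+\eta_j/2.
  \]
  As $2^{j-2}<k/2$, the set is contained in an interval of length
  $9\eta_j/k\leq9\gamma k^{-\sigma-1}$.

  Put $d=h_m-h_n$. If the set contains a point $\omega$ then
  $|k\omega-d|\leq3\gamma\leq3J/8$ by (\ref{eq:shift}) and
  (\ref{eq:sums}). Since $\omega\in\Omega_0$, this implies
  $kJ/2<d<2kJ$. So only pairs $n,m$ with $d>J/2$ contribute, each with
  at most $2d/J$ values of $k$, all of them larger than $d/(2J)$. The
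  total length of the intervals is therefore at most
  \[
  9\gamma\sum_{d>J/2}M_mM_n\,\frac{2d}{J}
  \Big(\frac{2J}{d}\Big)^{\sigma+1}
  =36\gamma(2J)^\sigma\,\Gamma=\delta_\star\epsilon_V.
  \]
  Let $\Omega_\infty$ be what is left of $\Omega_0$ after these
  countably many intervals are removed. A point of $\Omega_\infty$
  never violates (\ref{eq:test}), and so it lies in every $\Omega_j$.
\end{proof}

\section{Boundedness of energy and decay of transitions}

We can now prove the main theorem. The statement in \cite{dssv} is
contained in the case $r>\sigma+\frac32$.

\begin{thm}
  Assume (\ref{eq:gap}) and let $r>\sigma+1$. There are positive
  constants $\epsilon_\star$, $\delta_\star$ and $c$, independent of
  $V$, for which the following is true. Whenever
  $\epsilon_V<\epsilon_\star$, one can find a measurable set
  $\Omega_\infty\subset\Omega_0$ with
  $|\Omega_\infty|\geq|\Omega_0|-\delta_\star\epsilon_V$ such that, for
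  $\omega\in\Omega_\infty$, the propagator of $H(t)=H_0+V(\omega t)$
  satisfies
  \begin{equation}
    \label{eq:energy}
    \forall\psi\in\Dom H(0),\quad
    \sup_{t\in\R}\|H(t)U(t,0)\psi\|\leq\|H(0)\psi\|+c\,\|\psi\|.
  \end{equation}
  Furthermore, if $P(t,\cdot)$ denotes the spectral measure of $H(t)$
  and $\Delta_1,\Delta_2\subset\R$ are Borel sets at a positive
  distance then
  \begin{equation}
    \label{eq:transition}
    \sup_{s,t\in\R}\|P(t,\Delta_1)U(t,s)P(s,\Delta_2)\|
    \leq\frac{c}{\dist(\Delta_1,\Delta_2)}\,.
  \end{equation}
  In particular, $\|P_n(t)U(t,s)P_m(s)\|\leq c/|E_n(t)-E_m(s)|$ for the
  eigenprojectors $P_n(t)$ of $H(t)$ and $P_m(s)$ of $H(s)$ belonging
  to eigenvalues $E_n(t)\neq E_m(s)$.
\end{thm}

\begin{proof}
  Choose $\rho$ with $\sigma+1<\rho<r$, so that $c:=5J\sum_j2^ja_j$ is
  finite. Take $\epsilon_\star$ and $\delta_\star$ from
  (\ref{eq:stars}) and $\Omega_\infty$ from
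  Proposition~\ref{prop:measure}, and fix $\omega\in\Omega_\infty$. By
  (\ref{eq:step}) and (\ref{eq:W}),
  \[
  \|W_{j+1}-W_j\|_\infty\leq a_j,\qquad
  \|W_{j+1}'-W_j'\|_\infty\leq a_j\|W_j'\|_\infty+2^ja_j\leq2^{j+1}a_j.
  \]
  Thus $W_j$ converges in $C^1$ to a unitary-valued function $W$ with
  $\omega\|W'\|_\infty\leq c/4$. Also $G_j\to G$ in norm and
  $\|R_j\|_\infty\to0$. In view of (\ref{eq:main}) the commutators
  $[H_0,W_j(\theta)]$ converge in norm too. It follows that $W(\theta)$
  and $W(\theta)^\ast$ preserve $\Dom H_0$, and on this domain
  \begin{equation}
    \label{eq:limit}
    \begin{split}
      (H_0+V)W&=W(H_0+G)+\ii\omega W',\\
      W^\ast(H_0+V)&=(H_0+G)W^\ast-\ii\omega(W')^\ast.
    \end{split}
  \end{equation}
  Put $\Phi(t)=e^{-\ii t(H_0+G)}$. The strongly continuous unitary
  family
  \[
  U(t,s)=W(\omega t)\,\Phi(t-s)\,W(\omega s)^\ast
  \]
  preserves $\Dom H_0$ and equals $\I$ for $t=s$. By the first line of
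  (\ref{eq:limit}) it solves the Schr\"odinger equation on $\Dom H_0$.
  Hence it is the propagator. Using both lines we find that, on
  $\Dom H_0$,
  \begin{multline*}
    H(t)U(t,s)-U(t,s)H(s)\\
    =\ii\omega\,W'(\omega t)\,\Phi(t-s)\,W(\omega s)^\ast
    +\ii\omega\,W(\omega t)\,\Phi(t-s)\,W'(\omega s)^\ast.
  \end{multline*}
  The RHS, call it $Y$, has norm at most $c/2$. Setting $s=0$ we get
  (\ref{eq:energy}).

  The operators $H(t)$ and $H(s)$ have compact resolvents, being
  bounded perturbations of $H_0$. So Lemma~\ref{lem:sylvester} applies
  to their restrictions $S_1$ and $S_2$ to $\Ran P(t,\Delta_1)$ and
  $\Ran P(s,\Delta_2)$. The operator
  $X=P(t,\Delta_1)U(t,s)P(s,\Delta_2)$ solves
  $S_1X-XS_2=P(t,\Delta_1)YP(s,\Delta_2)$, and (\ref{eq:transition})
  follows. The last assertion is the case of one-point sets.
\end{proof}

\begin{rem*}
  The spectral theorem of \cite{dlsv} follows as well, with $r>\sigma$
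  in place of $r>\sigma+\frac12$. Indeed, Propositions~\ref{prop:step}
  and~\ref{prop:measure} require only $r>\sigma$, and for
  $\omega\in\Omega_\infty$ we still have $W_j\to W$ uniformly and
  $G_j\to G$. Let $K=-\ii\partial_t+H_0+V(\omega t)$ be the Floquet
  Hamiltonian in $L^2([0,2\pi/\omega],\sH)$, with periodic boundary
  conditions. If $u\in\Ran Q_n$ and $(H_0+G)u=Eu$ then, by
  (\ref{eq:main}), the function $f_j(t)=e^{\ii k\omega t}W_j(\omega t)u$
  lies in $\Dom K$ and
  \[
  (K-k\omega-E)f_j
  =e^{\ii k\omega t}\,W_j(\omega t)\big(G_j-G+R_j(\omega t)\big)u\to0.
  \]
  Since $K$ is closed, $e^{\ii k\omega t}W(\omega t)u$ is an
  eigenvector. These vectors form a total set, and so the spectrum of
  $K$ is pure point.
\end{rem*}

\end{document}
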